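\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Quot}{Quot}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
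\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{An equivariant G\"ottsche--Yau--Zaslow formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $\delta$-nodal curves, for every $\delta$, in a linear system that is invariant under a finite group acting on a smooth projective surface. The count takes values in the representation ring, requires no transversality, and satisfies a universal product formula. For a sufficiently ample system in general position we determine the class of the nodal curves in the Burnside ring. To do so we extend the G\"ottsche--Yau--Zaslow formula to all normal projective surfaces, with one local factor for each singular point. We evaluate these factors as infinite products for line bundles at all rational double points, and for all Weil divisors in type $A$. One application is a Yau--Zaslow formula for K3 surfaces with a symplectic involution.
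\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective surface $S$. When $L$ is ample enough, a general $\delta$-dimensional linear system in $|L|$ contains finitely many curves with $\delta$ nodes. G\"ottsche conjectured \cite{Go} that their number is a universal polynomial $T_\delta(S,L)$ in $L^2$, $L\cdot K_S$, $K_S^2$ and $c_2(S)$. This was proved by Tzeng \cite{Tz} and by Kool--Shende--Thomas \cite{KST}. Tzeng also proved the G\"ottsche--Yau--Zaslow formula: there are universal power series $B_1,B_2$ such that
\begin{equation}\label{GYZ}
\sum_{\delta\ge0}T_\delta(S,L)\,u^\delta
=\frac{(u/q)^{\chi(L)}\,B_1(q)^{K_S^2}\,B_2(q)^{L\cdot K_S}}
{\bigl((q;q)^{24}\,du/dq\bigr)^{\chi(\OO_S)/2}},
\qquad u=\sum_{n\ge1}\sum_{d\mid n}nd\,q^n .
\end{equation}
Here and below $(x;q)=\prod_{n\ge0}(1-xq^n)$.

If a finite group $G$ acts on $(S,L)$ and preserves the linear system, it permutes the nodal curves, and one asks for their class in the Burnside ring $A(G)$ or the representation ring $R(G)$. Bethea \cite{Be} and Bethea--Wickelgren \cite{BW} gave equivariant counts for pencils of plane conics and plane cubics, two cases with $\delta=1$. We treat every surface, every finite group and every $\delta$.

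Symmetry often forces a linear system to have degenerate members, so these must be counted too. In Section \ref{s:count} we attach to a subrepresentation $W\subset H^0(S,L)$ of dimension $\delta+1$ a closed set $\Sigma\subset\PP W$. It consists of curves that are nonreduced or have total $\delta$-invariant at least $\delta$. Each connected component $Z$ of $\Sigma$ has a \emph{mass} $m(Z)\in R(G_Z)$, where $G_Z$ is its stabilizer. A transverse $\delta$-nodal curve is such a component, and its mass is $1$. Our main result is the following equivariant form of G\"ottsche's conjecture. The notation is explained in Section \ref{s:background}.

\begin{theorem}\label{thm:main}
There are polynomials $P_1,P_2,\ldots\in R(GL_2)[t]$ with the following property. Let $G$ be a finite group acting on a smooth projective surface $S$, let $L$ be a $G$-line bundle, and define $\Phi_\delta(t)\in R(G)[t]$ by
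\begin{equation}\label{eq:product}
\sum_{\delta\ge0}\Phi_\delta(t)\,z^\delta
=\Exp\Bigl(\sum_{n\ge1}z^n\,\chi\bigl(S,P_n(T_S,\,tL^{-1})\bigr)\Bigr).
\end{equation}
Then every subrepresentation $W\subset H^0(S,L)$ of dimension $\delta+1$ satisfies
\begin{equation}\label{eq:main}
\sum_{G\cdot Z}\tr_{G_Z}^G m(Z)=\chi\bigl(\PP W,\Phi_\delta(\OO(-1))\bigr)
\end{equation}
in $R(G)$. The rank of this class is $T_\delta(S,L)$.
\end{theorem}

By the holomorphic Lefschetz formula, the character of \eqref{eq:main} at $g$ depends only on $W$, on the Chern numbers of $(S,L)$, and on the eigenvalues and Chern numbers along the fixed loci of the powers of $g$. This character can be irrational, even for cubics through an invariant set of $8$ points (Section \ref{s:examples}). So the count does not always come from $A(G)$.

When $W$ is in general position (Definition \ref{def:general}), the $\delta$-nodal members form a finite $G$-set, and we can determine it. Let $H\le G$ be a subgroup and $\theta\colon H\to\C^*$ a character. Write $W_\theta$ for the $\theta$-eigenspace of $W$, put $a_\theta=\dim W_\theta-1$, and let $L_\theta$ be the sheaf of $\theta$-eigensections of $L$ on $S/H$. Let $e_\theta$ be the number of points of $S$ at which every local $\theta$-eigensection vanishes to order at least $2$. For a normal surface $X$ with a rank one reflexive sheaf $L$, we define in Section \ref{s:count} an integer $N_a(X,L)$. If $L$ is sufficiently ample, it is the number of curves with $a$ nodes on the smooth locus in a general $a$-dimensional system.

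\begin{theorem}\label{thm:burnside}
Suppose that $G$ acts faithfully, $\delta\ge1$, $L$ is sufficiently ample, and $W$ is in general position. Then every nonidentity element of $G$ has finitely many fixed points on $S$. The class in $A(G)$ of the set $\cN$ of $\delta$-nodal members of $\PP W$ is determined by
\[
|\cN^H|=\sum_\theta N_{a_\theta}(S/H,L_\theta)\qquad(H\le G),
\]
where $\theta$ runs over the characters of $H$ with $W_\theta\ne0$ and $a_\theta|H|+e_\theta=\delta$.
\end{theorem}

The surfaces $S/H$ are usually singular, so \eqref{GYZ} does not apply to them. The next two theorems supply the missing formula.

\begin{theorem}\label{thm:singular}
Let $L$ be a rank one reflexive sheaf on a normal projective surface $X$. Let $\pi\colon\tilde X\to X$ be the minimal resolution and $M=(\pi^*L)^{\vee\vee}$. Then
\[
\sum_{a\ge0}N_a(X,L)\,u^a=\Bigl(\sum_{a\ge0}T_a(\tilde X,M)\,u^a\Bigr)\prod_{x\in\operatorname{Sing}X}F_x ,
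\]
where $F_x\in1+u\Q[[u]]$ depends only on the analytic germ of $(X,L)$ at $x$.
\end{theorem}

\begin{theorem}\label{thm:rdp}
Let $u$ and $q$ be related as in \eqref{GYZ}.
\begin{enumerate}
\item If $x$ has type $A_{k-1}$ and $L$ is invertible at $x$, then $F_x$ equals
\[
F_k:=\frac{(q;q)^k}{(q^k;q^k)}.
\]
\item If $x$ has type $A_{k-1}$ and $L$ is not invertible at $x$, then $M$ has degree $1$ on the $j$th curve of the exceptional chain, for some $0<j<k$, and degree $0$ on the others. In this case $F_x$ equals
\[
F_{k,j}:=\frac{(q;q)^k\,(q^k;q^k)}{(q^j;q^k)\,(q^{k-j};q^k)}.
\]
\item If $x$ has type $D$ or $E$ and $L$ is invertible at $x$, then
\[
F_x=F_2\,F_p\,F_{p'}\,\frac{(q^\ell;q^\ell)^2}{(q^{2\ell};q^{2\ell})},
\]
where $(p,p',\ell)$ is $(2,n-2,2n-4)$ for $D_n$, and is $(3,3,12)$, $(3,4,24)$, $(3,5,60)$ for $E_6$, $E_7$, $E_8$.
\end{enumerate}
\end{theorem}

Together with \eqref{GYZ}, these theorems express the $G$-set $\cN$ in terms of $W$, the Chern numbers of $(S,L)$, and the actions of the stabilizers on the fibers of $T_S$ and $L$. Here is an application to rational curves.

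\begin{corollary}\label{cor:K3}
Let $G=\Z/2$ act on a K3 surface by a symplectic involution. Let $L$ be an invariant ample line bundle with $L^2=4a-2$, and suppose that all members of $|L|$ are integral. The rational curves in $|L|$, counted with their masses, have class
\[
c_a[G/G]+\tfrac12(d_{2a}-c_a)[G]
\]
in $A(G)\cong R(G)$, where $\sum c_aq^a=(q;q)^{-12}$ and $\sum d_gq^g=(q;q)^{-24}$.
\end{corollary}

We outline the proofs. The count is an equivariant $K$-theoretic Euler number on a resolution of G\"ottsche's space of $\delta$-tuples of double points. The Koszul complexes involved can be multiplied, and the multiplication is an isomorphism when the points are apart. A bar construction then extracts a plethystic logarithm which lives on the surface itself and is local there. This locality proves both Theorem \ref{thm:main} and Theorem \ref{thm:singular}. Theorem \ref{thm:rdp} is proved by deforming the singular point. In types $D$ and $E$ we deform it to three points of type $A$, using the quotient of a family of quadrics by a polyhedral group.

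Several earlier results are close to ours. Liu--Osserman \cite{LO} found the factor $F_k$ for a class of toric surfaces by tropical methods, and G\"ottsche--Kikwai \cite{GK} conjectured local factors for refined counts on singular toric surfaces. Our deformation argument extends that of Abramovich--Bertram \cite{AB} and Vakil \cite{Va}, whose formula handles type $A_1$ on the quadric cone. Zhan \cite{Zh} and Pietromonaco \cite{Pi} count invariant curves with rational quotient on K3 and abelian surfaces. The sheaf-theoretic invariants of Bryan--Pietromonaco \cite{BP} are closely related to Corollary \ref{cor:K3}. Eta products similar to those in Theorem \ref{thm:rdp} occur for invariant Hilbert schemes in work of Bryan--Gyenge \cite{BG}.

\begin{remark}
The idea that factorizable sheaves give plethystic exponentials is due to Okounkov \cite[\S5.3]{Ok}. For cohomological statements of this kind see Kazarian \cite{Ka} and Rennemo \cite{Re}. We prove the version we need, since we use its locality at fixed points and at singular points.
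\end{remark}

\begin{remark}
Our groups act holomorphically, so complex conjugation, which is allowed in \cite{BW}, is not covered. We do not give closed formulas for the $P_n$ with $n\ge2$, or for $F_x$ outside the cases of Theorem \ref{thm:rdp}.
\end{remark}

\section{Background}\label{s:background}

We work over $\C$, surfaces are connected, and $G$ is finite. We write $\tr_H^G$ for induction. The class of a finite $G$-set $\cN$ in $A(G)$ is determined by the numbers $|\cN^H|$ for $H\le G$. The space $\PP W$ parametrizes lines in $W$. For a coherent $G$-sheaf $\cF$ on a projective variety, $\chi(X,\cF)$ is the class $\sum(-1)^i[H^i(X,\cF)]$ in $R(G)$. For $P\in R(GL_2)[t]$, the class $P(T_S,tL^{-1})$ is obtained by applying the coefficients of $P$ to the tangent bundle and replacing $t$ by $tL^{-1}$.

Our graded objects have a cohomological degree and a weight. A piece of degree $j$ and weight $i$ is counted with the factor $(-1)^jt^i$, and tensor products follow the Koszul sign rule. The plethystic exponential $\Exp$ takes sums to products and sends $z^n[V]$ to $\sum_kz^{nk}[\Sym^kV]$. On characters,
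\[
\Exp(f)(g;t,z)=\exp\sum_{k\ge1}\frac1k\,f(g^k;t^k,z^k).
\]

A statement holds for \emph{sufficiently ample} $L$ if it holds for $L=L_0\otimes A^m$ with $m\gg0$. Here $L_0$ is arbitrary, $A$ is ample, and the bound on $m$ may depend on all the other data, including the number of nodes. When $G$ acts, $A$ is pulled back from the quotient.

The \emph{cogenus} of a reduced curve on a smooth surface is the sum of the $\delta$-invariants of its singular points.

\begin{defn}\label{def:general}
Let $W\subset H^0(S,L)$ have dimension $\delta+1$. A member $\{f=0\}$ of $\PP W$ with $\delta$ nodes $y_1,\ldots,y_\delta$ and no other singularities is \emph{transverse} if evaluation $W/\C f\to\bigoplus_iL_{y_i}$ is an isomorphism. We say that $W$ is in \emph{general position} if every member is reduced of cogenus at most $\delta$, and the members of cogenus $\delta$ are nodal and transverse.
\end{defn}

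We use the following standard results.
\begin{itemize}
\item[(R)] Equivariant resolutions exist that are isomorphisms over the smooth locus. A projective birational morphism $p$ of smooth varieties satisfies $Rp_*\OO=\OO$ \cite{Hi,Ko}.
\item[(S)] In a deformation of a reduced plane curve germ, the sum of the $\delta$-invariants of the nearby singular points is at most the $\delta$-invariant of the germ \cite{Te}, \cite[II.2]{GLS}.
\item[(D)] Let $Y$ be a smooth projective rational surface and $M$ a line bundle with $-K_Y\cdot M\ge4$. An irreducible family of integral curves of geometric genus $h$ in $|M|$ has dimension at most $-K_Y\cdot M+h-1$. If equality holds, its general member is nodal, is transverse to any given curve, and misses any given finite set \cite[\S2]{CH}, \cite[\S2]{Ty}.
\end{itemize}

\section{The Equivariant Count of Nodal Curves}\label{s:count}

Let $X$ be a normal quasi-projective surface with smooth locus $X^\circ$, and let $L$ be a rank one reflexive sheaf. For a finite set $I$, let $U_I\subset(X^\circ)^I$ be the set of tuples of distinct points. A point of $U_I$ defines a quotient
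\[
L\to\bigoplus_{i\in I}L/\fm_{x_i}^2L
\]
of length $3|I|$. Following \cite[\S5]{Go}, we take the closure $\overline U_I$ of $U_I$ in $X^I\times\Quot^{3|I|}(L)$.

A \emph{model} is a smooth variety $Y_I$ with a projective birational morphism to $\overline U_I$ that is an isomorphism over $U_I$. It has a projective morphism $\rho\colon Y_I\to X^I$. It also carries a flat family $Q_I$ of quotients of $L$, supported at the points $x_i$. Let $E_I$ be the vector bundle of rank $3|I|$ formed by their sections, and put
\[
\cF_I=\cH^*\bigl(R\rho_*\Sym(E_I^\vee[1])\bigr)=\bigoplus_{i,j}R^j\rho_*{\textstyle\bigwedge^i}E_I^\vee .
\]
The $(i,j)$ summand has degree $j-i$ and weight $i$.

Any two models are dominated by a third. By (R), pullback identifies the resulting sheaves, so $\cF_I$ is independent of the model. It is therefore equivariant for the automorphisms of $(X,L)$ and the permutations of $I$. For $I=\{1,\ldots,n\}$ we use the subscript $n$, and we choose $Y_n$ equivariant for $G\times\fS_n$.

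\begin{defn}\label{def:count}
For projective $X$ with an action of $G$ on $(X,L)$, put
\[
\Phi_n(t)=\sum_i(-t)^i\,\chi\bigl(Y_n,{\textstyle\bigwedge^i}E_n^\vee\bigr)^{\fS_n},
\qquad
N_n(X,L)=\frac1{n!}\int_{Y_n}c_{2n}(E_n),
\]
with $\Phi_0=N_0=1$. For a representation $W$ of dimension $\delta+1$, the \emph{equivariant count} is
\[
N^G_\delta(X,L,W)=\chi\bigl(\PP W,\Phi_\delta(\OO(-1))\bigr)\in R(G).
\]
\end{defn}

By the Leray spectral sequence, $\Phi_n(t)=\chi(X^n,\cF_n)^{\fS_n}$. We show in Section \ref{s:product} that these polynomials satisfy \eqref{eq:product}. The count $N^G_\delta$ is the $\fS_\delta$-invariant part of the $K$-theoretic Euler number, in the sense of \cite{Br,BW}, of the bundle $E_\delta\boxtimes\OO(1)$ on $Y_\delta\times\PP W$. The rank of this bundle and the dimension of its base are both $3\delta$.

\begin{lemma}\label{lem:rank}
The rank of $\Phi_n(t)$ is $N_n(X,L)(1-t)^n+O\bigl((1-t)^{n+1}\bigr)$, and the rank of $N^G_n$ is $N_n(X,L)$. If $L$ is sufficiently ample, the curves in $|L|$ with $n$ nodes and no other singularities on $X^\circ$ form an irreducible variety of codimension $n$ and degree $N_n(X,L)$.
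\end{lemma}

\begin{proof}
The bundle $E_n$ is pulled back from the Quot scheme, so it descends to $Y_n/\fS_n$. By Riemann--Roch on $(Y_n/\fS_n)\times\PP^m$, the rank of $\chi(\PP^m,\Phi_n(\OO(-1)))$ is $0$ for $m<n$ and is $N_n$ for $m=n$. On the other hand, $\chi(\PP^m,(1-\OO(-1))^i)$ is $1$ for $i\le m$ and $0$ for $i>m$. This proves the first sentence.

For sufficiently ample $L$, the map $H^0(L)\otimes\OO\to E_n$ is onto, and $L\otimes\prod\fm_{x_i}^2$ is globally generated modulo torsion. The projectivized kernel is an irreducible subvariety of $Y_n\times|L|$. By Bertini's theorem its general point is a curve with nodes at the $x_i$ and no other singularities on $X^\circ$. So it maps with degree $n!$ onto the closure of the locus in the statement, and the degree of that locus is $N_n$.
\end{proof}

The degree in Lemma \ref{lem:rank} is also the number of such curves through $\dim|L|-n$ general points.

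\begin{lemma}\label{lem:arc}
Let $y\in Y_n$ lie over $(x_i)$, and suppose that $f\in H^0(L)$ maps to zero in the fiber of $E_n$ at $y$. On an affine neighborhood of the $x_i$ there is a one-parameter deformation $f_\tau$ of $f$ whose curve, for $\tau\ne0$, is singular at $n$ distinct points $x_i(\tau)$ with limits $x_i$. These points can be taken in any given dense open subset of $X$.
\end{lemma}

\begin{proof}
Take an arc through $y$ whose generic point is general in $U_n$. Since $Q_n$ is flat, the formation of the kernel of $L\to Q_n$ commutes with restriction to $y$. So $f$ extends to a section of this kernel along the arc.
\end{proof}

Now let $X=S$ be smooth and let $W\subset H^0(S,L)$ be a subrepresentation of dimension $\delta+1$. Evaluation gives an invariant section $s$ of $E_\delta\boxtimes\OO(1)$. Let $\Sigma\subset\PP W$ be the image of its zero scheme. The homology sheaves of the Koszul complex of $s$ are supported over $\Sigma$.

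\begin{defn}
The \emph{mass} $m(Z)\in R(G_Z)$ of a connected component $Z$ of $\Sigma$ is the $\fS_\delta$-invariant part of the Euler characteristic of the Koszul homology lying over $Z$.
\end{defn}

\begin{proposition}[Local to global]\label{prop:local}
We have
\[
N^G_\delta(S,L,W)=\sum_{G\cdot Z}\tr_{G_Z}^Gm(Z).
\]
Every curve in $\Sigma$ is nonreduced or has cogenus at least $\delta$. A transverse $\delta$-nodal curve is an isolated point of $\Sigma$ of mass $1$. In particular, if $W$ is in general position, $N^G_\delta$ is the permutation representation on the $\delta$-nodal members.
\end{proposition}

\begin{proof}
The first formula computes the Euler characteristic of the Koszul complex from its homology. The second assertion follows from Lemma \ref{lem:arc} and (S).

Let $(y,[f])$ be a zero of $s$ with $\{f=0\}$ a $\delta$-nodal curve. By (S), at most one $x_i(\tau)$ tends to each node. So $y$ lies in $U_\delta$ and is an ordering of the nodes. There the equations are $f(x_i)=0$ and $df(x_i)=0$. Their Jacobian matrix is block triangular, and its diagonal blocks are the Hessians at the nodes and the map $W/\C f\to\bigoplus L_{x_i}$. For a transverse curve we therefore get $\delta!$ simple zeros, permuted simply transitively by $\fS_\delta$. The invariant functions on them are the constants.
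\end{proof}

\section{The Product Formula}\label{s:product}

We return to a normal surface $X$. For a partition $\pi$ of $I$, let $\cF_\pi=\boxtimes_{b\in\pi}\cF_b$, a graded sheaf on $X^I$. Write $\pi\le\pi'$ if $\pi$ refines $\pi'$, and write $\hat1$ for the partition with one block.

Suppose that $b\subset I$, and choose a model $Y_I$ that maps to $Y_b$. The quotient $L\to Q_b$ factors through $Q_I$. Indeed, this is true over $U_I$, and $Q_b$ is flat over the integral base. Hence for every $\pi$ we get a map $E_I\to\bigoplus_{b\in\pi}E_b$ on a model dominating $\prod Y_b$. Pullback, the K\"unneth formula and the induced map of symmetric algebras give a map $\cF_\pi\to\cF_I$.

Applying this to each block gives maps $\cF_\pi\to\cF_{\pi'}$ for $\pi\le\pi'$. They are equivariant and compatible with composition, as one sees on a common model. They have the following \emph{factorization property}: the map $\cF_\pi\to\cF_I$ is an isomorphism on the open set where points in different blocks of $\pi$ are distinct. Over that set, $\overline U_I=\prod\overline U_b$ and $E_I=\bigoplus E_b$.

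Define the complex
\[
C_\pi=\operatorname{cone}\Bigl(\operatorname*{hocolim}_{\pi'<\pi}\cF_{\pi'}\to\cF_\pi\Bigr)
=\bigoplus_{\pi_0<\cdots<\pi_k=\pi}\cF_{\pi_0}[k].
\]
Its differential is the alternating sum of the maps omitting $\pi_i$ for $i<k$. Put $C_I=C_{\hat1}$.

\begin{lemma}\label{lem:bar}
The cohomology of $C_I$ is supported on the small diagonal $X\subset X^I$. In the Grothendieck group of graded $(G\times\fS_I)$-equivariant coherent sheaves,
\[
[\cF_I]=\Bigl[\bigoplus_\pi\boxtimes_{b\in\pi}C_b\Bigr].
\]
\end{lemma}

\begin{proof}
Let $x\in X^I$ lie off the small diagonal, and let $\sigma\ne\hat1$ be the partition recording which of its coordinates are equal. By factorization, $\cF_{\pi\wedge\sigma}\to\cF_\pi$ is an isomorphism near $x$ for every $\pi$. The map $\pi\mapsto\pi\wedge\sigma$ from $\{\pi<\hat1\}$ to $\{\pi\le\sigma\}$ is right adjoint to the inclusion, so it is homotopy cofinal. Its target has the largest element $\sigma$. Thus near $x$ the homotopy colimit is $\cF_\sigma\cong\cF_I$, and $C_I$ is acyclic.

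The homotopy colimit over all partitions is $\cF_I$. Filter it by the number of blocks of the last partition in a chain. The associated graded complex is $\bigoplus_\pi C_\pi$. The poset of refinements of $\pi$ is the product of the partition posets of its blocks. So the Eilenberg--Zilber shuffle map is a quasi-isomorphism $\boxtimes_{b\in\pi}C_b\to C_\pi$. The shuffle map is symmetric, hence equivariant.
\end{proof}

Filter the cohomology of $C_n$ by the powers of the ideal of the small diagonal. The filtration is finite by Lemma \ref{lem:bar}. Let $\cH_n(X,L)$ be the $\fS_n$-invariant part of the associated graded sheaf. It is a graded coherent $G$-sheaf on $X$.

\begin{proposition}\label{prop:exp}
The formation of $\cH_n$ commutes with \'etale pullback. For projective $X$,
\[
\sum_{n\ge0}\Phi_n(t)z^n=\Exp\Bigl(\sum_{n\ge1}z^n\chi(X,\cH_n)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $X'\to X$ be \'etale. The tuples whose distinct coordinates have distinct images form an open neighborhood of the small diagonal in $(X')^I$. Over it, quotients supported at the given points of $X'$ and of $X$ correspond, also in families. So $\overline U_I$ and its models pull back, and flat base change gives the first assertion.

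For the second, take Euler characteristics and $\fS_n$-invariants in Lemma \ref{lem:bar}. The partitions with $k_j$ blocks of size $j$ form one orbit, with stabilizer $\prod_j\fS_j\wr\fS_{k_j}$. They contribute the class of
\[
\bigotimes_j\Sym^{k_j}\bigl(\mathbb H^*(X^j,C_j)^{\fS_j}\bigr).
\]
The class of $\mathbb H^*(X^j,C_j)^{\fS_j}$ is $\chi(X,\cH_j)$. Summing over the $k_j$ gives the formula.
\end{proof}

The sheaf $\cH_n(\A^2,\OO)$ is equivariant under translations, so it is locally free. Its fiber $V_n$ at the origin is a graded representation of $GL_2\times GL_1$, where $GL_1$ scales the line bundle. The group $GL_1$ acts on the part of weight $i$ by the $(-i)$th power of the standard character. We define $P_n\in R(GL_2)[t]$ to be the class of $V_n$.

\begin{lemma}\label{lem:universal}
If $S$ is smooth and projective, then $\chi(S,\cH_n)=\chi\bigl(S,P_n(T_S,tL^{-1})\bigr)$ in $R(G)[t]$.
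\end{lemma}

\begin{proof}
The construction of $\cH_n$ makes sense for a smooth quasi-projective family of surfaces $\mathcal S\to T$ over a smooth variety, with a line bundle. One uses fiber products over $T$ and the relative Quot scheme. For a morphism $T'\to T$ of smooth varieties, some model over $T'$ maps to a given model over $T$, so pullback gives functorial base change maps.

\'Etale locally on $\mathcal S$, the family is $\A^2\times T$ with the trivial line bundle, and there we may use product models. It follows that $\cH_n(\mathcal S/T)$ is a vector bundle on $\mathcal S$ and that the base change maps are isomorphisms.

Let $\mathcal S$ be the deformation of $S\times S$ to the normal bundle of the diagonal. Using the first projection, it is a smooth family of surfaces over $T=S\times\A^1$. The diagonal gives a section $\sigma$, and we equip $\mathcal S$ with the pullback of $L$ from the second factor. Then $\sigma^*\cH_n(\mathcal S/T)$ is a graded $G$-vector bundle on $S\times\A^1$. Its restriction to $S\times\{1\}$ is $\cH_n(S,L)$.

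Over $S\times\{0\}$ the family is the total space of $T_S$, with the pullback of $L$. It becomes the product family on the principal $(GL_2\times GL_1)$-bundle of frames of $(T_S,L)$. By base change and descent, the restriction to $S\times\{0\}$ is the bundle associated with $V_n$. Its class is $P_n(T_S,tL^{-1})$. Equivariant Euler characteristics are constant in flat families, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:exp} and Lemma \ref{lem:universal} show that the polynomials of Definition \ref{def:count} satisfy \eqref{eq:product}. Proposition \ref{prop:local} then gives \eqref{eq:main}. By \eqref{eq:product}, Riemann--Roch and Lemma \ref{lem:rank}, the rank $N_\delta(S,L\otimes A^m)$ is a polynomial in $m$. It equals $T_\delta(S,L\otimes A^m)$ for $m\gg0$, hence also for $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
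Take $G$ trivial. The sheaves $\cH_n(X,L)$ and $\pi_*\cH_n(\tilde X,M)$ agree on $X^\circ$, so they have the same reflexive hull. The kernels and cokernels of their maps to this hull have finite length and are supported on $\operatorname{Sing}X$. The same is true of $R^1\pi_*\cH_n(\tilde X,M)$. Therefore
\[
\chi(X,\cH_n)-\chi(\tilde X,\cH_n)=\sum_{x\in\operatorname{Sing}X}c_{n,x}(t),
\]
where $c_{n,x}\in\Z[t]$ is an alternating sum of graded lengths at $x$. By Proposition \ref{prop:exp}, $c_{n,x}$ depends only on an \'etale neighborhood of $x$. By Artin approximation \cite{Ar}, it depends only on the analytic germ of $(X,L)$.

Put $c_x=\sum_nc_{n,x}z^n$. Proposition \ref{prop:exp} gives
\[
\log\sum_n\Phi_n^X(t)z^n-\log\sum_n\Phi_n^{\tilde X}(t)z^n=\sum_x\log\Exp(c_x).
\]
Substitute $z=u/(1-t)$. Each coefficient of a power of $u$ is then a Laurent polynomial in $1-t$, and we take its constant term. By Lemma \ref{lem:rank}, the left side becomes
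\[
\log\sum N_a(X,L)u^a-\log\sum T_a(\tilde X,M)u^a .
\]
Define $\log F_x$ to be the constant term of $\log\Exp(c_x)$.
\end{proof}

Since $T_1=3L^2+2L\cdot K+c_2$ and the logarithm of \eqref{GYZ} is linear in the Chern numbers, we obtain the following.

\begin{corollary}\label{cor:positive}
The number $N_a(X,L\otimes A^m)$ is a polynomial in $m$ with leading term $(3A^2m^2)^a/a!$. In particular it is positive for $m\gg0$.
\end{corollary}

\section{The Count in the Burnside Ring}\label{s:burnside}

\begin{proof}[Proof of Theorem \ref{thm:burnside}]
Fix $H$ and $\theta$ with $W_\theta\neq0$, and write $a=a_\theta$. The sheaf $L_\theta$ on $X=S/H$ is reflexive of rank one. Form $Y_a$ and $E_a$ for $(X,L_\theta)$, and let $s_\theta$ be the evaluation section of $E_a\boxtimes\OO(1)$ on $Y_a\times\PP W_\theta$. Its Euler number is $a!\,N_a(X,L_\theta)$, which is positive by Corollary \ref{cor:positive}. So $s_\theta$ has a zero.

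By Lemma \ref{lem:arc}, the curve on $S$ given by any zero of $s_\theta$ is locally a limit of $\theta$-eigensections that are singular along $a$ free $H$-orbits. By (S) its cogenus is at least $a|H|$. Thus $a|H|\le\delta$.

Suppose that some $g\ne1$ fixes an irreducible curve $D$ pointwise, and take $H=\langle g\rangle$. If an eigenvector in $W$ vanishes on $D$, its curve has cogenus at least $D\cdot(L-D)$, which exceeds $\delta$. So no eigenvector vanishes on $D$. Every eigenvalue on $W$ is then the scalar by which $g$ acts on $L|_D$. Hence $a=\delta$ for the corresponding character, which contradicts $a|H|\le\delta$. This proves that fixed points are isolated.

Call a point \emph{forced} if it is one of the $e_\theta$ points at which every local $\theta$-eigensection is singular. Forced points have nontrivial stabilizer, and the deformations above are singular at them too. So the curve of any zero of $s_\theta$ has cogenus at least $a|H|+e_\theta$, and
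\begin{equation}\label{eq:upper}
a|H|+e_\theta\le\delta .
\end{equation}

Let $C=\{f=0\}$ lie in $\cN\cap\PP W_\theta$, and let $y$ be a node of $C$ with $H_y\ne1$. We claim that $H_y$ acts on $L_y$ by $\theta$ exactly when $y$ is not forced. If it acts by $\theta$, some local eigensection is nonzero at $y$, so $y$ is not forced. Conversely, suppose that it does not act by $\theta$ and that $y$ is not forced. Then some local eigensection vanishes at $y$ and has a nonzero differential $\lambda$. The linear form $\lambda$ and the nondegenerate Hessian of $f$ transform by the same character. So the vector dual to $\lambda$ under the Hessian is fixed by $H_y$. This is impossible, because fixed points are isolated.

Suppose that $C$ has $b$ free orbits of nodes, and $c$ nonfree orbits of nodes that are not forced. Take $\theta$-eigenspaces in the isomorphism $W/\C f\cong\bigoplus L_y$. By the claim, $a=b+c$. Counting nodes gives
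\[
\delta\le(b+c)|H|+e_\theta=a|H|+e_\theta,
\]
with equality only if $c=0$. So $\cN\cap\PP W_\theta$ is empty when \eqref{eq:upper} is strict.

Assume that equality holds in \eqref{eq:upper}. Each $C\in\cN\cap\PP W_\theta$ then has $c=0$ and $b=a$, so it gives $a!$ zeros of $s_\theta$. They are simple, by the Jacobian computation in Proposition \ref{prop:local} and the $\theta$-part of the isomorphism above. Conversely, the curve of any zero has cogenus $\delta$, so it lies in $\cN$. At most one singular point can tend to each of its nodes. Hence the zero is one of those just listed. It follows that
\[
|\cN\cap\PP W_\theta|=N_a(X,L_\theta).
\]
Finally, $(\PP W)^H$ is the disjoint union of the $\PP W_\theta$.
\end{proof}

In applying Theorem \ref{thm:singular} to $S/H$, note that the Chern numbers of $(\tilde X,M)$ are those of $(S,L)$ divided by $|H|$, plus local terms. Indeed, $M$ and $K_{\tilde X}$ differ from the pullbacks of the $\Q$-Cartier classes $L_\theta$ and $K_X$ by exceptional divisors that are determined locally, and $c_2$ is a topological Euler number.

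We next show that systems in general position exist for arbitrarily large $\delta$.

\begin{proposition}\label{prop:exist}
Suppose that $G$ is abelian and acts freely, or that $G=\Z/2$ has isolated fixed points. Let $W_0=\C\oplus\C[G]^a$ and $\delta=a|G|$, with $a\ge1$. If $L$ is sufficiently ample, a general $\phi\in\Hom_G(W_0,H^0(L))$ is injective and its image is in general position.
\end{proposition}

The proof needs a local estimate, which adapts the tangent space argument of \cite{DH}. Let $J$ be the space of $k$-jets of functions at $0\in\C^2$, with $k\gg\delta$. For $1\le\kappa\le\delta+1$, let $J_\kappa$ be the set of jets of germs that are nonreduced or have $\delta$-invariant at least $\kappa$.

\begin{lemma}\label{lem:jets}
The set $J_\kappa$ has codimension at least $\kappa+2$, and its subset of jets that are not nodes has codimension at least $\kappa+3$. The even jets in $J_\kappa$ have codimension greater than $\kappa/2$ among all even jets, and likewise for odd jets.
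\end{lemma}

\begin{proof}
The jets that do not determine their germ up to isomorphism have codimension tending to infinity with $k$ \cite{To}. The same holds among even or odd jets, since each of these extends to an isolated singularity of the same parity. So we may discard them.

Consider an irreducible family of the remaining jets. Let its general member $f$ have multiplicity $\mu\ge2$ and $\delta$-invariant $\kappa'\ge\kappa$. Near $f$ the family is equisingular, so it has a simultaneous parametrization $\gamma_s$ of its branches with $\gamma_s(0)=0$ \cite[II.2]{GLS}. Differentiating $f_s\circ\gamma_s=0$ gives $\dot f\circ\gamma=-df(\dot\gamma)$.

On a branch of multiplicity $\mu_b$ and conductor exponent $c_b$, the partial derivatives of $f$ vanish to order at least $c_b+\mu_b-1$. So $\dot f$ vanishes there to order at least $c_b+\mu_b$. These conditions define an ideal $\mathfrak a$ containing $f$. It has colength $\kappa'+\mu$, because the conductor has colength $\kappa'$, and it contains $\fm^{k+1}$ by determinacy. Thus the family has codimension at least $\kappa+\mu$. If $\mu=2$, then $f$ has type $A_n$, with codimension $n+2$ and $\kappa'=\lceil n/2\rceil$. This proves the first sentence.

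If $f$ is even or odd, $\mathfrak a$ is stable under $-1$. Let $d\le\mu$ be its order, and let $h_i$ be the Hilbert function of the quotient by $\mathfrak a$. Then $h_i=i+1$ for $i<d$, and $d\ge h_d\ge h_{d+1}\ge\cdots$. Hence
\[
\Bigl|\sum(-1)^ih_i\Bigr|\le\lceil d/2\rceil<\mu .
\]
So the even and the odd part of the quotient both have dimension greater than $\kappa'/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Put $n=|G|$. Let $w\in W_0$ have nonzero components in a given set of $r$ eigenspaces, so that its orbit spans a space of dimension $r$. The point $[w]$ varies in dimension at most $ar=r\delta/n$. Equality holds only if the trivial character occurs.

We bound the codimension of the following condition on $\phi$: there are points $y$ with weights $\kappa_y\ge1$, of total weight $\delta$ or $\delta+1$, such that the jet of $\phi(w)$ at $y$ lies in $J_{\kappa_y}$. By ampleness, the conditions on different orbits are independent. Write $\kappa_O$ for the total weight on an orbit $O$.

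Let $O=Gx$ be free. The jet of $\phi(w)$ at $g^{-1}x$ is $\psi(gw)$, where $\psi\colon W_0\to J$ is an arbitrary linear map. Among the weighted points of $O$, choose a subset of maximal weight whose vectors $gw$ are independent. Its weight is at least $r\kappa_O/n$. To see this, take $r$ elements of $G$ whose vectors form a basis of the span, and average over the $n$ translates of that set.

Apply Lemma \ref{lem:jets} at the chosen points and subtract $2$ for the choice of $x$. The orbit then imposes at least $r\kappa_O/n$ conditions. The inequality is strict if the subset has more than one point, or contains a point that is not a node. If the subset has one point, the vectors $gw$ of all weighted points in $O$ are proportional, so all these singularities are isomorphic.

If $O$ is a fixed point of $\Z/2$, it imposes more than $r\kappa_O/n$ conditions. This follows from the first part of Lemma \ref{lem:jets} when $r=2$, and from the second part when $r=1$.

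Now compare with the dimension in which $[w]$ varies. For general $\phi$, total weight $\delta+1$ does not occur. So $\phi$ is injective and all members are reduced of cogenus at most $\delta$. Total weight $\delta$ occurs only if all the inequalities are equalities. In that case the singularities are nodes on free orbits. If $H$ is the stabilizer of $[w]$, the nodes in each $G$-orbit form a single $H$-orbit. Moreover $w$ is $H$-invariant, since the trivial character occurs in it.

It remains to check transversality. Put $b=\delta/|H|$. Consider the triples $(\phi,[w],(x_1,\ldots,x_b))$ such that $w\in W_0^H$ has all its possible components nonzero, the $x_i$ lie in distinct free orbits, and $\phi(w)$ is singular at each $x_i$. They form an irreducible variety of the same dimension as the space of maps $\phi$. The functionals $v\mapsto\phi(v)(x_i)$ on $W_0/\C w\cong\C[H]^b$ can be chosen arbitrarily. For a general choice their $H$-translates form a basis of the dual space, which is transversality. So the nontransverse triples form a proper closed subset, and they do not occur for general $\phi$.
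\end{proof}

For these systems only the trivial character contributes in Theorem \ref{thm:burnside}. In the free case, $|\cN^H|$ is the value of G\"ottsche's polynomial $T_{\delta/|H|}$ at the Chern numbers of $(S,L)$ divided by $|H|$.

\section{The Local Factors of Rational Double Points}\label{s:rdp}

By Theorem \ref{thm:singular}, each factor $F_x$ can be computed on one surface of our choice. We first set up a comparison between curves on a surface and curves on a deformation of it.

\begin{lemma}\label{lem:integral}
Let $X$ be a rational projective surface with rational double points. The codimension of the nonintegral members of $|L_0\otimes A^m|$ tends to infinity with $m$.
\end{lemma}

\begin{proof}
We may assume that $A$ is represented by a smooth curve in $X^\circ$. For an effective Weil divisor $D$ of degree $d=D\cdot A$, restriction to this curve and Riemann--Roch give
\[
h^0(D)\le\sum_{i\ge0}h^0\bigl((D-iA)|_A\bigr)\le\frac{d^2-d\,K_X\cdot A}{2A^2}+O(1),
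\]
uniformly in $D$. For $L_0\otimes A^m$ this bound is attained up to $O(1)$. The class group is countable. So the sums of two nonzero effective divisors of degrees $d_1$ and $d_2$ have codimension at least $d_1d_2/A^2-O(1)$, and $d_1d_2\ge d_1+d_2-1$.
\end{proof}

Let $\cX\to\A^1$, with coordinate $\tau$, be a flat projective family of rational surfaces with rational double points. Suppose that $X_0$ has a single singular point, and that $A$ is relatively ample with $K\cdot A<0$. Let $X_\eta$ be the fiber over an algebraic closure of $\C((\tau))$. Let $L$ be a sufficiently ample reflexive sheaf on $X_0$, and let $(\tilde X_0,M)$ be as in Theorem \ref{thm:singular}. Since the singularity is rational, $\pi_*M=L$ and $\chi(M)=\chi(L)$. Fix $a$, let $p_a(M)$ be the arithmetic genus, and put
\[
h=p_a(M)-a,\qquad r=\dim|L|-a=-K\cdot M+h-1 .
\]
Choose $r$ general points of $X_0$ and extend them to sections over $\C[[\tau]]$.

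By Lemma \ref{lem:integral}, all members of $|L|$ through the points are integral. Let $\cR$ be the set of those with geometric genus at most $h$. Their strict transforms all have the same anticanonical degree, so (D) applies to them. Thus $\cR$ is finite and its members have genus exactly $h$. Their strict transforms are nodal and meet the exceptional curves transversally at general points. By Lemma \ref{lem:rank}, $N_a(X_0,L)$ is the number of members of $\cR$ whose strict transform has class $M$.

Let $\beta$ be a line bundle on $X_\eta$ whose divisor class specializes to that of $L$. Let $\cT(\beta)$ be the set of integral curves of genus $h$ in $|\beta|$ that pass through the sections and miss the singular points. The same reasoning gives
\begin{equation}\label{eq:T}
|\cT(\beta)|=N_{a-\nu}(X_\eta,\beta),\qquad\nu=\chi(L)-\chi(\beta),
\end{equation}
which is zero for $\nu>a$. In our examples only finitely many $\beta$ have $\nu\le a$, and the list is independent of the twist by $A$. So one twist by a large power of $A$ serves for all $\beta$, and for all $a$ up to any given bound.

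\begin{lemma}\label{lem:limit}
After a finite base change, the normalization of a curve in $\cT(\beta)$ extends to a smooth family of curves mapping to $\cX$. Its special fiber is the normalization of a member of $\cR$.
\end{lemma}

\begin{proof}
Take the limit as a stable map to $\cX$. Its image cycle lies in $|L|$ and passes through the points, so it is integral. One component of the source maps birationally onto it and has genus at most $h$. So the image lies in $\cR$, and this component is smooth of genus $h$. Any other components would form contracted trees of rational curves, which stability excludes.
\end{proof}

Let $C\in\cR$. A \emph{chart} for a branch of $C$ at the singular point is a variety $U$, smooth over $\A^1$, with a map $U\to\cX$ over $\A^1$ and a lift of the branch to $U_0$. We require that $U_0\to X_0$ lift to an \'etale map to $\tilde X_0$, and that $U\to\cX$ be \'etale away from the preimage of the singular point of $X_0$.

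\begin{lemma}\label{lem:deform}
Choose a chart for each branch of $C\in\cR$ at the singular point. Over $\C[[\tau]]$, or any finite extension of it, the normalization $\tilde C\to X_0$ has exactly one deformation that passes through the sections and lifts to the chosen chart near each branch.
\end{lemma}

\begin{proof}
The map $\tilde C\to\tilde X_0$ is an immersion. Its normal bundle $N$ has degree $2h-2-K\cdot M$, so $H^1(N)=0$ and $h^0(N)=r$. The $r$ points $p_i$ are general on $\tilde C$, so $N(-\sum p_i)$ has no cohomology.

We deform order by order. Near each branch we use its chart as the target, and elsewhere we use the smooth locus of $\cX\to\A^1$. These targets are smooth over the base and agree \'etale locally along the overlaps. So local extensions to the next order exist, and those passing through the sections form a torsor under $N(-\sum p_i)$. The vanishing of its cohomology gives a unique global extension. The resulting formal map is algebraic by Grothendieck's existence theorem.
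\end{proof}

The generic fiber of this deformation is birational onto its image, because the special fiber is.

\begin{proof}[Proof of Theorem \ref{thm:rdp}, parts (1) and (2)]
Let $\cX$ be the blowup of $\PP^2\times\A^1$ along $y=\prod_{i=1}^k(z-i\tau)=0$, where $y,z$ are affine coordinates. It has an affine chart
\[
xy=\prod_{i=1}^k(z-i\tau).
\]
The surface $X_\eta$ is the blowup of $k$ distinct points, with exceptional curves $e_1,\ldots,e_k$. Each $e_i$ specializes to the reduced exceptional curve $e$ of $X_0$, and $X_0$ has one singular point, of type $A_{k-1}$. Let $\lambda$ be the class of a line, and take $A=d_0\lambda-\sum e_i$ with $d_0\gg0$.

Let $L$ have class $d\lambda-(k\mu+j)e$ with $0\le j<k$. These classes realize all $k$ rank one reflexive modules at the singular point. The resolution $\tilde X_0$ is the blowup of $k$ infinitely near points, and $M$ has multiplicities $\mu+1$ at the first $j$ points and $\mu$ at the others. For $\mathbf n\in\Z^k$ with $\sum n_i=j$, put
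\[
\beta_{\mathbf n}=d\lambda-\sum_i(\mu+n_i)e_i .
\]
This class specializes to $L$, and $\nu=\sum_i\binom{n_i}2$.

Let $b$ be a branch of $C\in\cR$ that meets the $j(b)$th exceptional curve. Then $y,x,z$ vanish on $b$ to orders $j(b)$, $k-j(b)$, $1$. In a smooth deformation of $b$ over a discrete valuation ring $R$, the function $z$ is therefore a relative coordinate. Unique factorization in $R[[z]]$ gives
\begin{equation}\label{eq:chart}
y=v\prod_{i\in I_b}(z-i\tau),\qquad x=v^{-1}\prod_{i\notin I_b}(z-i\tau),
\end{equation}
for a unit $v$ and a unique subset $I_b\subset\{1,\ldots,k\}$ of size $j(b)$. For each subset of this size, the formulas \eqref{eq:chart} define a chart with coordinates $(v^{\pm1},z,\tau)$. The deformed branch meets $e_i$ once if $i\in I_b$, and does not meet it otherwise.

By Lemmas \ref{lem:limit} and \ref{lem:deform}, the union of the $\cT(\beta_{\mathbf n})$ is in bijection with the set of pairs $(C,(I_b)_b)$. Let $\sigma_i$ be the elementary symmetric polynomials in variables $w_1,\ldots,w_k$, and let $\tilde C\cdot e$ be the intersection number on $\tilde X_0$. Recording the intersection numbers with the $e_i$ gives
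\begin{equation}\label{eq:typeA}
\sum_{\mathbf n}|\cT(\beta_{\mathbf n})|\,w^{\mathbf n}
=\sum_{C\in\cR}\sigma_k^{\tilde C\cdot e-\mu}\prod_b\sigma_{j(b)} .
\end{equation}

Set $\sigma_k=1$ and regard both sides as polynomials in $\sigma_1,\ldots,\sigma_{k-1}$. Write $\sigma_0=1$. On the right, the coefficient of the monomial $\sigma_j$ is $N_a(X_0,L)$. For the left side, \eqref{GYZ} gives
\[
\sum_aT_{a-\nu}(X_\eta,\beta_{\mathbf n})u^a=q^\nu\sum_aT_a(\tilde X_0,M)u^a .
\]
Using \eqref{eq:T}, we conclude that $F_x$ is the coefficient of the monomial $\sigma_j$ in
\[
\Theta_j=\sum_{n_1+\cdots+n_k=j}q^{\sum\binom{n_i}2}w^{\mathbf n}.
\]

Put $p(s)=\prod(1+w_is)=1+\sigma_1s+\cdots+\sigma_{k-1}s^{k-1}+s^k$. Jacobi's triple product identity gives
\[
\sum_{j\in\Z}\Theta_js^j=(q;q)^k\prod_{n\ge0}p(q^ns)\prod_{n\ge1}(q^n/s)^k\,p(q^{-n}s).
\]
Write $Q=q^k$ and $\vartheta(\alpha)=(\alpha;Q)(Q/\alpha;Q)$. At $\sigma_1=\cdots=\sigma_{k-1}=0$ the product is $(q;q)^k\vartheta(-s^k)$. The constant term of $\vartheta$ as a Laurent series is $1/(Q;Q)$, again by the triple product identity. This proves (1).

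For $0<j<k$, the derivative with respect to $\sigma_j$ at the same point is
\[
(q;q)^k\,\vartheta(-s^k)\sum_{n\in\Z}\frac{s^jq^{nj}}{1+Q^ns^k}
=s^j\,(q;q)^k\,\frac{(Q;Q)^2\,\vartheta(-q^js^k)}{\vartheta(q^j)} .
\]
Here we used the following case of Ramanujan's ${}_1\psi_1$ summation \cite[\S5.2]{GR}:
\[
\sum_{n\in\Z}\frac{\alpha^n}{1-\gamma Q^n}=\frac{(Q;Q)^2\,\vartheta(\alpha\gamma)}{\vartheta(\alpha)\,\vartheta(\gamma)}
\qquad(|Q|<|\alpha|<1).
\]
The coefficient of $s^j$ is $(q;q)^k(Q;Q)/\vartheta(q^j)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rdp}, part (3)]
The singularity is the quotient of the cone $xy=z^2$ by a polyhedral group $\Gamma\subset SO_3$ of order $\ell$. The three orbits of poles of $\Gamma$ have stabilizers of orders $2,p,p'$. We choose the coordinates $x,y,z$ generally with respect to $\Gamma$.

The group $\Gamma$ acts on the family of projective quadrics $xy=z^2-\tau^2w^2$, fixing $w$ and $\tau$. The points on the conic $w=0$ with nontrivial stabilizer form finitely many sections, and each stabilizer acts by scalars on the tangent plane. Blow up these sections, call the result $\cQ$, and put $\cX=\cQ/\Gamma$. The fibers of $\cX$ are smooth at infinity. The only singular point of $X_0$ is the given one, and $X_\eta$ has three singular points, of types $A_1$, $A_{p-1}$, $A_{p'-1}$. Let $A$ descend from a multiple of $\OO(d_0)$ minus the exceptional divisors, with $d_0\gg0$. Then $A$ is relatively ample and $K\cdot A<0$. Take $L=A^m$.

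The lines $\lambda_\pm=\{x=0,\ z=\pm\tau w\}$ belong to the two rulings, each of which is preserved by $\Gamma$. They miss the points of $\cQ_\eta$ with nontrivial stabilizer, and they have the same specialization. The difference of their images is therefore a Cartier class $\xi$ on $X_\eta$ that specializes to $0$. Its pullback is $\ell(\lambda_+-\lambda_-)$, so
\[
\xi^2=-2\ell,\qquad\xi\cdot K=\xi\cdot A=0 .
\]
For $i\in\Z$ put $\beta_i=mA+i\xi$. This class specializes to $L$ and has $\nu=\ell i^2$.

Let $\tilde\cQ_0$ be the minimal resolution of $\cQ_0$. The quotient $\tilde\cQ_0/\Gamma$ has three points of type $A$ on the image of the exceptional curve. Resolving them gives $\tilde X_0$, whose exceptional divisor consists of a central curve and three arms.

Consider a curve in $\cT(\beta_i)$, the smooth family given by Lemma \ref{lem:limit}, and a branch $b$ of the limit at the singular point. The family is a regular surface near $b$. After removing the closed point, it maps to the locus over which $\cQ\to\cX$ is \'etale. By purity of the branch locus, it lifts to $\cQ$. In particular $b$ lifts to $\tilde\cQ_0$.

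A branch transverse to a curve in an arm does not lift. Indeed, at the corresponding point $x'y'=(z')^k$ of $\tilde\cQ_0/\Gamma$, the function $x'$ vanishes on such a branch to order strictly between $0$ and $k$, whereas $x'$ is a $k$th power upstairs. So $b$ meets the central curve, transversally and at a general point.

The lift of $b$ is now a branch to which \eqref{eq:chart} applies, with $k=2$ and the factors $z\pm\tau$. It has two charts, which are open subsets of the two small resolutions of $\cQ$. Composing with the quotient map gives two charts for $b$, because $\Gamma$ acts freely near a general point of the exceptional curve. For the same reason, the deformed branch misses the singular points of $X_\eta$. Its lift meets exactly one of $\lambda_+$ and $\lambda_-$, once. The same line is met by all $\ell$ lifts, since $\Gamma$ acts on each small resolution.

Suppose that $C\in\cR$ meets no arm and has $b(C)$ branches at the singular point. Deform $b_+$ of them to meet $\lambda_+$ and the other $b_-$ to meet $\lambda_-$. Away from the vertex the two lines have the same limit. So the curve $C_\eta$ given by Lemma \ref{lem:deform} satisfies
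\[
C_\eta\cdot\xi=\ell(b_+-b_-).
\]
The rational Picard group of $X_\eta$ is spanned by $\xi$ and by classes that extend over $\cX$. Since $C_\eta$ is Cartier and $X_\eta$ is rational, it follows that $C_\eta\in|\beta_i|$ exactly when $b_--b_+=2i$. We obtain
\[
\sum_{i\in\Z}|\cT(\beta_i)|\,s^{2i}=\sum_C(s+s^{-1})^{b(C)},
\]
where $C$ runs over the members of $\cR$ that meet no arm and have $b(C)$ even.

Set $s=\sqrt{-1}$. Only the curves with $b(C)=0$ remain on the right, so \eqref{eq:T} gives
\[
N_a(X_0,L)=\sum_{i\in\Z}(-1)^iN_{a-\ell i^2}(X_\eta,\beta_i).
\]
The minimal resolutions of $(X_0,A^m)$ and $(X_\eta,A^m)$ have the same Chern numbers, because the family is flat and the resolutions are crepant. Apply Theorem \ref{thm:singular} to both sides, and apply part (1) and \eqref{GYZ} to the right side. This gives
\[
F_x=F_2F_pF_{p'}\sum_{i\in\Z}(-1)^iq^{\ell i^2}.
\]
The last sum is $(q^\ell;q^\ell)^2/(q^{2\ell};q^{2\ell})$ by the triple product identity.
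\end{proof}

\section{Two Explicit Computations}\label{s:examples}

We first count rational curves on a K3 surface.

\begin{proof}[Proof of Corollary \ref{cor:K3}]
Put $W=H^0(S,L)$, which has dimension $2a+1$, and take $\delta=2a$. This is the arithmetic genus of the members of $|L|$. So $\Sigma$ consists of rational curves, and it is finite because $S$ is not uniruled. By Theorem \ref{thm:main} and \eqref{GYZ}, the count has rank $d_{2a}$. It remains to find the trace of the involution.

The involution has $8$ fixed points. Choose a lift of it to $L$. By the Lefschetz formula, its trace on $W$ is one quarter of the sum of its signs on the fibers of $L$ at these points. This trace is odd, so it is $\pm1$, and we choose the lift with trace $1$. Then six signs are positive, two are negative, and $W\cong\C\oplus\C[G]^a$.

Propositions \ref{prop:local} and \ref{prop:exist} and Theorem \ref{thm:burnside} show that, for $m\gg0$, the trace of the involution on $N^G_{2a}(S,L\otimes A^m,W)$ is
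\[
N_a(S/G,L_1\otimes A^m).
\]
Here $L_1$ is the sheaf of invariant sections. Both quantities are polynomials in $m$, by Theorem \ref{thm:main} and Corollary \ref{cor:positive}. So they agree for $m=0$.

The resolution of $S/G$ is a K3 surface, and $\chi(M)=\dim W^G=a+1$. The product of the local factors is $F_2^6F_{2,1}^2=(q;q)^{12}$, since $F_{2,1}=(q^2;q^2)^3$. By Theorem \ref{thm:singular} and \eqref{GYZ},
\[
N_a(S/G,L_1)=\operatorname*{Res}_{u=0}\frac{(u/q)^{a+1}(q;q)^{12}}{(q;q)^{24}\,du/dq}\,\frac{du}{u^{a+1}}
=\operatorname*{Res}_{q=0}\frac{dq}{q^{a+1}(q;q)^{12}}=c_a .\qedhere
\]
\end{proof}

For $a=1$ the class is $12[G/G]+156[G]$. This can be checked by hand. The surface is a double plane, branched over a sextic
\[
y^6+f_2(x,z)y^4+f_4(x,z)y^2+f_6(x,z)=0,
\]
and the rational curves lie over its $324$ bitangents. The invariant bitangents pass through $[0:1:0]$. They correspond to the $12$ zeros of the discriminant of the equation above, viewed as a cubic in $y^2$.

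We finish with pencils. For $n=1$ the model is $S$ itself, and $E_1$ is the bundle of first order principal parts of $L$. Thus
\[
P_1(T_S,t)=(1-t)(1-tT_S+t^2\det T_S).
\]
On $\PP W\cong\PP^1$, the bundles $\OO(-1)$, $\OO(-2)$, $\OO(-3)$ have Euler characteristics $0$, $-\det W$, $-W\det W$. So Theorem \ref{thm:main} becomes
\[
N^G_1=\chi(\OO_S)-\det W\cdot\chi\bigl(L^{-2}(T_S+\det T_S)\bigr)+W\det W\cdot\chi\bigl(L^{-3}\det T_S\bigr).
\]
For plane cubics the rank is $1-9+20=12$. In general position this class is the permutation representation on the nodal cubics, which is the Euler number considered in \cite[\S7]{BW}. It can differ from the equivariant topological Euler characteristic of the total space of the pencil, to which smooth invariant members may also contribute.

Now let $\zeta=e^{2\pi i/7}$, and let a generator of $G=\Z/7$ act on the coordinates $x,y,z$ of $\PP^2$ by $1,\zeta,\zeta^3$. The cubics through the invariant set
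\[
\{[1:0:0]\}\cup\{[1:\zeta^i:\zeta^{3i}]:0\le i<7\}
\]
form the pencil spanned by $z^3-xy^2$ and $y^3-x^2z$. These two cuspidal cubics are its only invariant members. The zero scheme of $s$ has local rings $\C[z/x]/(z/x)^3$ and $\C[y/z]/(y/z)^2$ at their cusps. So their masses have characters $1+\zeta^3+\zeta^6$ and $1+\zeta^5$. The other points of $\Sigma$ are permuted freely. The character of $N^G_1$ at the generator is therefore
\[
2+\zeta^3+\zeta^5+\zeta^6=\frac{3-\sqrt{-7}}2 .
\]
No element of $A(G)$ has this character.

\end{document}
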